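\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathsf m}}
\newcommand{\ap}{\boldsymbol{\alpha}_p}
\newcommand{\mup}{\boldsymbol{\mu}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ttt}{\mathfrak{t}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\divi}{div}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\qedd}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
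\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Rational actions of infinitesimal group schemes]{Rational actions of infinitesimal group schemes and the purely inseparable inverse Galois problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a variety $X$ over an infinite perfect field of characteristic $p>0$,
we study whether every infinitesimal group scheme $G$ with $\dim\Lie(G)\leq\dim X$ has a generically free rational action on $X$.
We prove this for all trigonalizable $G$.
We also prove that it fails for \emph{every} variety of dimension at least $11$ (at least $22$ if $p=3$, and $29$ if $p=2$).
Moreover, over every function field, some group scheme of one fixed order has no torsor which is a field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:Intro}
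A finite group of birational automorphisms of a variety $X$ over a field $k$ is the Galois group of $k(X)$ over a subfield.
This leads to two classical problems:
to find the finite groups which act on a given function field,
and to find those which occur as Galois groups over it.
The answer to the first depends strongly on $X$.
For the second, Harbater \cite{Har84} showed that every finite group occurs over $k(t)$ when $k$ is algebraically closed.

In characteristic $p>0$, both problems make sense for an infinitesimal group scheme $G$.
A rational action of $G$ on $X$ is \emph{generically free} if $k(X)$ is a $G$-torsor over its subfield of invariants,
and then $G$ serves as a Galois group for this purely inseparable extension.
Such an action can exist only if
\begin{equation}\label{eq:bound}
\dim\Lie(G)\leq\dim X.
\end{equation}
The known existence theorems depend on $X$ only through its dimension.
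Brion \cite[\S3]{Bri22} constructed generically free rational actions of $\boldsymbol{\mu}_{p^s}^n$ on every variety of dimension $n$.
Over a perfect field, Gouthier \cite{Gou23} proved that \eqref{eq:bound} is sufficient whenever $G$ is commutative and trigonalizable.
In answer to questions of Brion \cite[\S1]{Bri22} about curves,
she also classified the commutative unipotent $G$ with $\dim\Lie(G)=1$ over an algebraically closed field \cite{Gou24},
and found generically free actions of some non-commutative ones \cite{Gou23}.
\medskip

These results leave open the following question:
\emph{given $X$, is \eqref{eq:bound} the only obstruction when $G$ is not commutative?}
There are two difficulties.
\begin{enumerate}
\item\label{diff1}
Gouthier's construction relies on the structure theory of commutative unipotent group schemes, which is not available in general.
\item\label{diff2}
No finite list of counterexamples can work for all $X$.
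Indeed, over an algebraically closed field, any finitely many $G$ with $\dim\Lie(G)\leq n$ act generically freely on a common variety of dimension $n$ (Proposition~\ref{prp:some}).
\end{enumerate}

In this paper, we first show that \eqref{eq:bound} is sufficient for every trigonalizable $G$ over a perfect field (Theorem~\ref{thm:trig}).
We avoid \eqref{diff1} by solving embedding problems along the Frobenius kernels of $G$.
Over an algebraically closed field, this completes the case of curves (Corollary~\ref{cor:curves}).

Our main result is that the answer is negative for \emph{every} variety of dimension $n\geq n_0$ over an infinite perfect field, where
\[
n_0=11\ \ (p\geq5),\qquad n_0=22\ \ (p=3),\qquad n_0=29\ \ (p=2).
\]
To get past \eqref{diff2}, we use a one-parameter family of two-step nilpotent group schemes of height one with $n$-dimensional Lie algebra.
On a given variety of dimension $n$, a faithful rational action exists for only finitely many values of the parameter (Theorem~\ref{thm:main}).
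We deduce that over any function field, however large its transcendence degree,
some infinitesimal group scheme of order $p^{n_0}$ has no torsor which is a field (Corollary~\ref{cor:main}).
Note that being a field is stronger than having no reduction to a proper subgroup scheme,
which is the condition relevant to Nori's fundamental group scheme (see \cite{Ota19}).

An action of one of our group schemes produces a regular differential form on $X$.
Regular forms in characteristic $p$ were used as an obstruction to rationality by Koll\'ar \cite{Kol95}.
Closer to our subject, the recent preprint \cite{UDF26} on unramified differential forms and Noether's problem treats finite group schemes $G$ for which $BG$ is not separably unirational.
If $G$ has height one, this property excludes a generically free action on the projective space of dimension $\dim\Lie(G)$.
We therefore claim no novelty for the case of rational varieties, or for the use of regular forms as an obstruction.
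The existence of such a form, however, says nothing about a variety which has many of them, such as an abelian variety.
The additional step here is a rigidity argument.
If actions existed for infinitely many values of the parameter $c$,
the resulting form would be independent of $c$, and yet it would vanish at $c=\infty$.

\subsection*{Organization of this paper}
Section~\ref{sec:Prelim} contains the facts we need on torsors, rational actions and the Cartier operator.

In Section~\ref{sec:Trig}, we solve embedding problems for trigonalizable group schemes (Proposition~\ref{prp:embed})
and construct their generically free actions (Theorem~\ref{thm:trig}).

In Section~\ref{sec:Heis}, we introduce the group schemes $G(m,l,c)$.
A faithful action in the smallest possible dimension gives a system of $1$-forms (Proposition~\ref{prp:system}).
We estimate such a system at a class of valuations (Proposition~\ref{prp:key})
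and obtain a regular $m$-form, together with a lower bound for its zeros (Theorem~\ref{thm:regular}).

In Section~\ref{sec:Fin}, we exclude a transcendental parameter (Proposition~\ref{prp:generic})
and show that the systems on a fixed variety can be chosen in a bounded family (Lemma~\ref{lem:bounded}).
The main results follow from these two facts.

\section{Preliminaries}\label{sec:Prelim}
We work over a perfect field $k$ of characteristic $p>0$.
Varieties are geometrically integral, and a \emph{function field} is the function field of a variety.
If $K$ is a function field of transcendence degree $n$, then $[K:K^p]=p^n$,
and the $K$-spaces $\Omega^1_K:=\Omega^1_{K/k}$ and $\Der(K):=\Der_k(K)$ have dimension $n$.
Torsors and the cohomology of group schemes are taken in the fppf topology.

\subsection{Infinitesimal group schemes}
Our general reference is \cite{DG70}.
Let $G$ be an infinitesimal group scheme over $k$, and set $d(G):=\dim\Lie(G)$.
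Let $G_1$ be its Frobenius kernel.
The quotient $G/G_1$ embeds in the Frobenius twist of $G$, so $d(G/G_1)\leq d(G)$.
If $G\neq1$, then $G/G_1$ has smaller height than $G$.

The functor $\Lie$ identifies group schemes of height at most one with finite-dimensional restricted Lie algebras.
Such a $G$ has order $p^{d(G)}$, and its actions on $\Spec K$ correspond to restricted homomorphisms $\Lie(G)\to\Der(K)$.
In particular, every $p$-th power in $K$ is invariant.

We call $G$ \emph{trigonalizable} if it has a unipotent normal subgroup scheme $U$ such that $G/U$ is diagonalizable.
This property passes to subgroups, quotients and products.
Every non-zero module over such a $G$ contains a stable line.

We use two standard facts about torsors.
First, if $\Spec A$ is a $G$-torsor over a field $L\supset k$, then
\begin{equation}\label{eq:rank}
\Omega^1_{A/L}\text{ is a free $A$-module of rank }d(G).
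\end{equation}
Second, the torsors under $\ap$ (resp.~$\mup$) over a local ring $R$ are given by $R[y]/(y^p-f)$ with $f\in R$ (resp.~$f\in R^\times$).
If $R$ is a field, such a torsor is either trivial or a field.

\begin{lemm}\label{lem:quot}
If $N$ is a normal subgroup scheme of $G$ isomorphic to $\ap$ or $\mup$, then $d(G/N)\leq d(G)$.
\end{lemm}
\begin{proof}
Write $\O(G)=R[y]/(y^p-f)$ with $R=\O(G/N)$.
After subtracting a constant from $y$, we may assume that $f$ lies in the maximal ideal $\mathfrak m$ of $R$.
The cotangent space of $G$ is then the quotient of $\mathfrak m/\mathfrak m^2\oplus ky$ by the span of one vector.
\end{proof}

\subsection{Rational actions}
Rational actions of $G$ on a variety $X$ correspond bijectively to actions on $\Spec k(X)$, see \cite[\S3]{Bri22}.

\begin{deff}
A field extension $K/L$ over $k$, together with a $G$-torsor structure on $\Spec K\to\Spec L$, is called a \emph{$G$-extension}.
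A rational action of $G$ on $X$ is \emph{generically free} if $k(X)/k(X)^G$ is a $G$-extension.
\end{deff}

A $G$-extension is purely inseparable, and \eqref{eq:bound} follows from \eqref{eq:rank}.
If we may choose the variety, there is no further obstruction.

\begin{prop}\label{prp:some}
Suppose that $k$ is algebraically closed.
Given finitely many infinitesimal group schemes $G$ with $d(G)\leq n$,
there is a variety of dimension $n$ on which each of them has a generically free rational action.
\end{prop}
\begin{proof}
Embed $G$ in $\GL_N$ and let it act by translations.
By \eqref{eq:rank}, there are $N^2-d(G)$ invariant rational functions on $\GL_N$ with linearly independent differentials.
They define a smooth invariant morphism from a dense open subset of $\GL_N$ to an affine space.
Since $G$ is infinitesimal, every open subset of a $G$-scheme is stable.
Thus a connected component of a non-empty closed fibre is a variety of dimension $d(G)$ with a free action.
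Taking the product with an affine space, we get a $G$-extension $K/L$ of transcendence degree $n$.

If $\widetilde K/K$ is finite and separable, then $\widetilde K=K\otimes_L\widetilde L$, where $\widetilde L$ is the separable closure of $L$ in $\widetilde K$.
Hence $\widetilde K/\widetilde L$ is again a $G$-extension.
It remains to write each of the finitely many fields $K$ as a finite separable extension of $k(y_1,\dots,y_n)$, and to take a compositum.
\end{proof}

\begin{lemm}\label{lem:root}
Let $G$ have height one, and let $L$ be a function field of transcendence degree $n$.
If $L$ has a $G$-extension, then $L^{1/p}/L$ is a $(G\times\mup^{n-d(G)})$-extension.
\end{lemm}
\begin{proof}
Let $K/L$ be a $G$-extension.
We have $K\subset L^{1/p}$ and $[K:L]=p^{d(G)}$.
Choose $n-d(G)$ elements generating $L^{1/p}$ over $K$, and let $K'$ be the field they generate over $L$.
Comparing degrees, we see that $K'/L$ is a $\mup^{n-d(G)}$-extension and that $K\otimes_LK'\cong L^{1/p}$.
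\end{proof}

\subsection{The Cartier operator}
Let $K$ be a function field.
The Cartier operator $C$ is an additive map from the closed forms in $\Omega^1_K$ to $\Omega^1_K$, with kernel $dK$.
It satisfies $C(f^p\sigma)=fC(\sigma)$, $C(\dlog f)=\dlog f$ and
\begin{equation}\label{eq:cartier}
\big((C\sigma)(\xi)\big)^p=\sigma(\xi^p)-\xi^{p-1}\big(\sigma(\xi)\big)
\quad\text{for all }\xi\in\Der(K),
\end{equation}
see \cite{Car58} and \cite[\S7.1]{Katz72}.
It commutes with finite separable extensions of $K$.

\begin{deff}
Let $\theta,\omega\in\Omega^1_K$.
We say that $\theta$ \emph{splits} $\omega$ if $\theta+\omega$ is closed and $C(\theta+\omega)=\theta$.
\end{deff}

\begin{rem}\label{rem:split}
Suppose that $\theta$ splits $f\,dg$, so that $d\theta=-df\wedge dg$.
Then $\theta$ also splits the sum of $f\,dg$ and any exact form.
In particular, we may add $p$-th powers to $f$ and $g$, and $-\theta$ splits $g\,df$.
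Moreover, $\theta-\dlog h$ splits $f\,dg$ for every $h\in K^\times$.
\qedd
\end{rem}

\section{Trigonalizable Group Schemes}\label{sec:Trig}
In this section, $G$ is infinitesimal and trigonalizable, and $U$ is a unipotent normal subgroup scheme such that $T:=G/U$ is diagonalizable.

\subsection{Embedding problems}
We follow the classical method of lifting a torsor and then twisting the lift; see \cite{Ota19} for its use with infinitesimal torsors over curves.

\begin{lemm}\label{lem:lift}
Every non-trivial normal subgroup scheme $H$ of $G$ contains a normal subgroup scheme $N$ of $G$, isomorphic to $\ap$ or $\mup$, with the following property.
If $P$ is a $G/N$-torsor over a field $L\supset k$,
then the twist $N^P$ of $N$ by $P$ is isomorphic to $N_L$, and $P$ lifts to a $G$-torsor.
\end{lemm}
\begin{proof}
Suppose first that $H\cap U\neq1$.
Then $\Lie(H\cap U)$ is non-zero and nilpotent, and its $p$-map is nilpotent.
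Its centre $\z_0$ is a non-zero $G$-stable restricted subalgebra.
Define $\z_{i+1}$ to be the image of the $G$-module map $\z_i^{(p)}\to\z_i$ given by the $p$-map.
The last non-zero $\z_i$ is abelian with zero $p$-map.
A $G$-stable line in it corresponds to a normal subgroup scheme $N\cong\ap$ of $G$.
The group $G/N$ acts on $N$ through $\Gm$, so $N^P\cong N_L$ by Hilbert's Theorem~90.
The obstruction to lifting $P$ lies in $H^2(L,N^P)$, see \cite[IV.4.2]{Gir71}, and $H^2(L,\ap)=0$.

Suppose next that $H\cap U=1$.
Then $H$ embeds in $T$, and $H$ is central because $[G,H]\subset H\cap U$.
Choose $N\cong\mup$ in $H$.
We have $N^P=N_L$ and $G\cong(G/N)\times_{T/N}T$.
It is therefore enough to show that $H^1(L,T)\to H^1(L,T/N)$ is surjective.
This is the restriction map $\Ext^1_\Z(M,L^\times)\to\Ext^1_\Z(M',L^\times)$,
where $M'\subset M$ are the character groups of $T/N$ and $T$.
It is surjective since $\Ext^2_\Z$ vanishes.
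\end{proof}

\begin{prop}\label{prp:embed}
Let $H$ be a normal subgroup scheme of $G$, and let $L$ be a function field of transcendence degree $n\geq d(G)$.
Every $G/H$-extension $K'/L$ lifts to a $G$-extension of $L$.
In particular, $L$ has a $G$-extension.
\end{prop}
\begin{proof}
We use induction on the order of $H$, the case $H=1$ being clear.
Choose $N\subset H$ as in Lemma~\ref{lem:lift}.
By Lemma~\ref{lem:quot}, the induction hypothesis applies to $H/N\subset G/N$.
Thus we may assume that $H=N$.

Lift $P:=\Spec K'$ to a $G$-torsor $\widetilde P$.
This is an $N$-torsor over $K'$.
If it is non-trivial, then it is the spectrum of a field, as required.
Suppose that it is trivial, so that $\O(\widetilde P)\cong K'[y]/(y^p)$.
By \eqref{eq:rank},
\[
\dim_{K'}\Omega^1_{K'/L}=d(G)-1<n=\dim_{K'}\Omega^1_{K'}.
\]
Hence some $f\in L$ is not a $p$-th power in $K'$.
Regard $Q:=\Spec L[y]/(y^p-f)$ as a torsor under $N_L\cong N^P$.
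Since $N^P$ is the automorphism group scheme of the lift $\widetilde P$, we can twist $\widetilde P$ by $Q$.
The class of the new lift in $H^1(K',N)$ is the image of $Q_{K'}$ under the canonical isomorphism $N^P_{K'}\cong N_{K'}$.
This class is non-zero because $Q(K')=\varnothing$.
Thus the new lift is the spectrum of a field.

The last assertion is the case $H=G$.
\end{proof}

\subsection{Generically free actions}
The next theorem is due to Gouthier \cite{Gou23} when $G$ is commutative.

\begin{thm}\label{thm:trig}
An infinitesimal trigonalizable group scheme $G$ has a generically free rational action on a variety $X$ if and only if $d(G)\leq\dim X$.
\end{thm}
\begin{proof}
We prove sufficiency for all $X$ by induction on the height of $G$.
We may assume that $G\neq1$.
Set $K:=k(X)$ and $n:=\dim X$.
Replacing $G$ by $G\times\ap^{n-d(G)}$, which has the same height, we may assume that $d(G)=n$.

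By induction, there is a $G/G_1$-extension $K^p/L$.
By Proposition~\ref{prp:embed}, it lifts to a $G$-extension $K''/L$.
Then $K''/K^p$ is a $G_1$-extension, so $(K'')^p\subset K^p$ and $[K'':K^p]=p^n$.
It follows that $K''$ embeds over $K^p$ in $(K^p)^{1/p}=K$, and that this embedding is onto.
It is $k$-linear since $k\subset K^p$.
Transporting the action from $K''$ to $K$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:curves}
Suppose that $k$ is algebraically closed, and let $X$ be a curve.
An arbitrary infinitesimal group scheme has a generically free rational action on $X$ if and only if its Lie algebra has dimension at most one.
\end{cor}
\begin{proof}
An infinitesimal group scheme with one-dimensional Lie algebra is unipotent or of multiplicative type \cite[Proposition~2.9]{Fak20}, and hence trigonalizable.
\end{proof}

\section{Group Schemes of Heisenberg Type}\label{sec:Heis}

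\subsection{Faithful actions}
\begin{deff}\label{def:g}
Let $m\geq3$, $l\geq1$ and $c\in k$.
Let $\g(m,l,c)$ be the restricted Lie algebra with basis
\[
x_i\ \ (1\leq i\leq m),\qquad t_{ij}\ \ (1\leq i<j\leq m),\qquad t_1,\dots,t_l,
\]
in which each $t\in\{t_{ij},t_1,\dots,t_l\}$ is central with $t^{[p]}=t$, and
\[
x_i^{[p]}=0,\qquad [x_1,x_2]=t_{12}+c\,t_1,\qquad [x_i,x_j]=t_{ij}\ \text{ for the other pairs } i<j.
\]
We denote by $G(m,l,c)$ the corresponding group scheme of height one.
\end{deff}

The $p$-map exists by Jacobson's criterion, since $(\operatorname{ad}x_i)^2=0$.
We have $\dim\g(m,l,c)=m(m+1)/2+l$.
From now until Theorem~\ref{thm:finite} inclusive, \emph{we assume that $k$ is algebraically closed}.
We fix a function field $K$ of transcendence degree $n$.

A faithful action of an infinitesimal group scheme need not be generically free.
For our group schemes, the two notions agree.

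\begin{prop}\label{prp:faithful}
Set $\g:=\g(m,l,c)$.
If $\g\to\Der(K)$ is an injective restricted homomorphism, then the $K$-linear map $K\otimes_k\g\to\Der(K)$ is injective.
\end{prop}
\begin{proof}
Let $\h$ be the kernel.
The restricted Lie algebra $K\otimes\g$ over $K$ acts on $K\otimes_kK$, and $\h$ is the stabilizer of the ideal of the diagonal.
Thus $\h$ is a restricted subalgebra of $K\otimes\g$.
Taking commutators in $\Der(K)$, we also see that
\begin{equation}\label{eq:stable}
u\in\h\ \Longrightarrow\ x_j(u)+[x_j,u]\in\h,
\end{equation}
where $x_j(u)$ is obtained by applying $x_j$ to the coefficients of $u$.

Let $\ttt\subset\g$ be the span of the $t_{ij}$ and $t_1,\dots,t_l$.
The field $K$ is the direct sum of the weight spaces of $\ttt$.
The weights form a subgroup of $\F_p^{\dim\ttt}$, which is the whole group by injectivity.
Evaluating on weight vectors, we get $\h\cap(K\otimes\ttt)=0$ (cf.~\cite[\S3]{Bri22}).
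Every bracket and every $p$-th power in $K\otimes\g$ lies in $K\otimes\ttt$.
Hence $\h$ is abelian with zero $p$-map.
The $t_{ij}$-coefficients of a bracket show that any two elements of $\h$ are proportional modulo $K\otimes\ttt$, so $\dim_K\h\leq1$.

Suppose that $0\neq u\in\h$.
Let $a_i$ and $z_{ij}$ be the coefficients of $x_i$ and $t_{ij}$ in $u$, and put $z_{ji}:=-z_{ij}$.
We may assume that $a_r=1$ for some $r$.
The element in \eqref{eq:stable} has zero $x_r$-coefficient, and so it vanishes.
This gives
\begin{equation}\label{eq:z}
x_j(z_{ji})=-a_i,\qquad x_j(z_{ii'})=0\qquad\text{for distinct } i,i',j.
\end{equation}
If $p$ is odd, then $u^{[p]}=0$ gives $z_{ij}^p=0$, and \eqref{eq:z} contradicts $a_r=1$.

If $p=2$, then $u^{[2]}=0$ gives $z_{ij}^2=a_ia_j$.
Choose $i,j$ such that $i,j,r$ are distinct.
Then $z_{ri}^2=a_i$ and $z_{ij}=z_{ri}z_{rj}$.
Applying $x_j$ to the last equation, we get $a_i=z_{ri}$ by \eqref{eq:z}.
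Thus $z_{ri}\in\F_2$, which contradicts $x_i(z_{ri})=1$.
\end{proof}

\subsection{Systems of differential forms}
\begin{deff}\label{def:system}
An \emph{$(m,c)$-system} on $K$ consists of functions $f_1,\dots,f_m\in K$ and $1$-forms $\theta_{ij}$ ($i<j$) and $\theta_*$ such that
\begin{enumerate}
\item $\eta:=df_1\wedge\dots\wedge df_m$ is non-zero;
\item $\theta_{ij}$ splits $f_i\,df_j$, and $\theta_*$ splits $cf_1\,df_2$.
\end{enumerate}
We write $\lambda_i:=df_i$ and $\theta_{ji}:=-\theta_{ij}$.
\end{deff}

\begin{ex}
Let $K$ be obtained from the rational function field $k(f_1,\dots,f_m)$ by adjoining roots of
$\zeta_{ij}^p-\zeta_{ij}=f_if_j$ and $\zeta_*^p-\zeta_*=cf_1f_2$.
Then $\theta_{ij}=\zeta_{ij}\dlog f_j$ and $\theta_*=\zeta_*\dlog f_2$ define an $(m,c)$-system.
Here the field depends on $c$, and Theorem~\ref{thm:finite} will show that for large $m$ this cannot be avoided.
\qedd
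\end{ex}

\begin{prop}\label{prp:system}
If $G(m,l,c)$ acts faithfully on $\Spec K$ and $n=\dim\g(m,l,c)$, then $K$ has an $(m,c)$-system.
\end{prop}
\begin{proof}
By Proposition~\ref{prp:faithful}, the basis in Definition~\ref{def:g} is a $K$-basis of $\Der(K)$.
Let $\lambda_i$, $\theta_{ij}$ and $\theta_*$ be the elements of the dual basis corresponding to $x_i$, $t_{ij}$ and $t_1$.
The bracket relations give
\[
d\lambda_i=0,\qquad d\theta_{ij}=-\lambda_i\wedge\lambda_j,\qquad d\theta_*=-c\,\lambda_1\wedge\lambda_2.
\]
Evaluating \eqref{eq:cartier} on the basis, we get $C\lambda_i=0$.
Thus $\lambda_i=df_i$ for some $f_i\in K$, and $\eta\neq0$.

The form $\sigma:=\theta_{ij}+f_i\lambda_j$ is closed.
For $\xi=x_r$, the right hand side of \eqref{eq:cartier} is $-\delta_{rj}\,x_j^{p-1}(f_i)$, which is zero since $x_j(f_i)=\lambda_i(x_j)=0$.
For any other basis element $\xi$, we have $\xi^p=\xi$, and the right hand side is $\theta_{ij}(\xi)\in\{0,1\}$.
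Hence $C\sigma=\theta_{ij}$.
The same computation applies to $\theta_*+cf_1\lambda_2$.
\end{proof}

\subsection{Estimates at a valuation}
We measure forms by their logarithmic pole order, as in Kato's theory of Swan conductors \cite{Kato89}.
Let $y=(y_1,\dots,y_n)$ be a $p$-basis of $K$, so that the monomials $y^I$ with $I\in\{0,\dots,p-1\}^n$ form a basis of $K$ over $K^p$.
Set $\xi_q:=y_q\,\partial/\partial y_q$.
Then $\xi_q(g^py^I)=I_q\,g^py^I$ and $\xi_q^p=\xi_q$.

\begin{deff}
A real valuation $v$ on $K$ is \emph{adapted} to $y$ if
\[
v\Big(\sum_Ig_I^p\,y^I\Big)=\min_Iv(g_I^p\,y^I)\qquad\text{for all }g_I\in K.
\]
For a differential form $\omega$, we then let $v(\omega)$ be the least valuation of its coefficients in the basis of wedge products of the $\dlog y_q$.
\end{deff}

We do not require $v$ to be trivial on the constants.
Since $v(\xi_qg)\geq v(g)$ for all $g\in K$, we have
\[
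v(\omega\wedge\omega')\geq v(\omega)+v(\omega'),\qquad v(d\omega)\geq v(\omega).
\]

\begin{ex}\label{ex:val}
We need two kinds of adapted valuations.
\begin{enumerate}
\item\label{ex:val1}
Let $D$ be a prime divisor on a smooth variety with function field $K$.
Let $\O_D$ be its local ring and $v_D$ its valuation.
Choose a uniformizer $y_1$, and units $y_2,\dots,y_n$ whose residues form a $p$-basis of $k(D)$.
Terms $g_I^py^I$ with different $I_1$ have different valuations modulo $p$.
For terms with the same $I_1$, the leading parts cannot cancel, by the choice of $y_2,\dots,y_n$.
Thus $y$ is a $p$-basis to which $v_D$ is adapted.
The $dy_q$ form a basis of $\Omega^1_{\O_D/k}$, so the usual order of a form along $D$ satisfies
\begin{equation}\label{eq:ord}
v_D(\omega)-1\leq\ord_D(\omega)\leq v_D(\omega).
\end{equation}
\item\label{ex:val2}
Let $k'/k$ be an algebraically closed extension of transcendence degree one,
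and let $K'$ be the fraction field of $K\otimes_kk'$, a function field over $k'$.
Let $w$ be a non-trivial real valuation on $k'$ which is trivial on $k$.
Its residue field is $k$.
The \emph{Gauss extension} of $w$ to $K'$ is given by
\begin{equation}\label{eq:gauss}
v\Big(\sum_hb_hg_h\Big)=\min_hw(b_h)
\end{equation}
for $b_h\in k'$ and $k$-linearly independent $g_h\in K$.
It has residue field $K$ and the same value group as $w$.
Scaling by a constant and passing to the residue field, we see that $v$ is adapted to every $p$-basis of $K$.
In the same way, \eqref{eq:gauss} remains true when the $g_h$ are $k$-linearly independent forms in $\Omega^m_K$.
\qedd
\end{enumerate}
\end{ex}

\begin{lemm}\label{lem:est}
Let $v$ be adapted to $y$, and let $f,g\in K$.
\begin{enumerate}
\item\label{lem:est1}
After adding a $p$-th power to $f$, we have $v(f)=v(df)$.
\item\label{lem:est2}
If $\theta$ splits $f\,dg$, then
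\[
v(df\wedge dg)\geq v(\theta)\geq\min\Big\{0,\ \frac{v(df)+v(dg)}{p}\Big\}.
\]
\end{enumerate}
\end{lemm}
\begin{proof}
For \eqref{lem:est1}, remove the term with $I=0$ from the expansion of $f$.
Each remaining term is multiplied by an element of $\F_p^\times$ under some $\xi_q$.

For \eqref{lem:est2}, the first inequality holds because $d\theta=-df\wedge dg$.
By \eqref{lem:est1} and Remark~\ref{rem:split}, we may assume that $v(f)=v(df)$.
Applying \eqref{eq:cartier} to $\sigma=\theta+f\,dg$ and the $\xi_q$, we get
\[
p\,v(\theta)\geq v(\sigma)\geq\min\{v(\theta),\ v(df)+v(dg)\}.
\]
If $v(\theta)<0$, then $p\,v(\theta)<v(\theta)$, and hence $p\,v(\theta)\geq v(df)+v(dg)$.
\end{proof}

We set
\[
m_0:=3\ \ (p\geq5),\qquad m_0:=5\ \ (p=3),\qquad m_0:=6\ \ (p=2).
\]
The following estimate says that a pole of one $\lambda_i$ is outweighed by zeros in the other directions.

\begin{prop}\label{prp:key}
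Consider an $(m,c)$-system on $K$ and a valuation $v$ adapted to $y$.
Suppose that $e:=-\min_iv(\lambda_i)$ is positive.
\begin{enumerate}
\item\label{prp:key1}
If $m\geq m_0$, then $v(\eta)\geq e/5$.
\item\label{prp:key2}
If $m>m_0$ and $v(K^\times)=\Z$, then $v(\eta)\geq e/5+1$.
\end{enumerate}
\end{prop}
\begin{proof}
We shall not use $\theta_*$, so we may renumber the $f_i$ by Remark~\ref{rem:split}.
For a $1$-form $\omega$, write $\omega_q:=\omega(\xi_q)$.
Renumbering the $y_q$ as well, we may assume that $v(\lambda_{1,1})=-e$.
Set $\pi(\omega):=\omega-(\omega_1/\lambda_{1,1})\lambda_1$.
The map $\pi$ is $K$-linear.
Since $\lambda_1\wedge\omega=\lambda_1\wedge\pi(\omega)$ and $\pi(\omega)_1=0$, we have
\begin{equation}\label{eq:pi}
v(\pi(\omega))=v(\lambda_1\wedge\omega)+e\geq v(\omega).
\end{equation}
Put $\rho_j:=\pi(\lambda_j)$.
By Lemma~\ref{lem:est} and \eqref{eq:pi},
\begin{equation}\label{eq:rho}
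v(\theta_{ij})\geq-2e/p,\qquad v(\rho_j)\geq(1-2/p)e.
\end{equation}
Both assertions follow once we find $1$-forms $\nu_2,\dots,\nu_m$ such that
\begin{equation}\label{eq:nu}
\eta=\pm\lambda_1\wedge\nu_2\wedge\dots\wedge\nu_m,\qquad
\sum_{j=2}^{m_0}v(\nu_j)\geq\frac{6e}5,\qquad
v(\nu_j)>0\ \ (j>m_0).
\end{equation}
If $p$ is odd, we take $\nu_j:=\rho_j$, since $(m_0-1)(1-2/p)\geq6/5$.

Suppose that $p=2$.
We write $O(r)$ for a term of valuation at least $r$.
Formula \eqref{eq:cartier} for $\theta_{ij}+f_i\lambda_j$ and $\xi_q$, together with \eqref{eq:rho}, gives
\begin{equation}\label{eq:square}
\theta_{ij,q}^2=\lambda_{i,q}\lambda_{j,q}+\theta_{ij,q}+\xi_q(\theta_{ij,q})=\lambda_{i,q}\lambda_{j,q}+O(-e).
\end{equation}
Set $b_1:=1$ and $b_i:=\theta_{1i,1}/\lambda_{1,1}$ for $i\geq2$.
Then $v(b_i)\geq0$ and $b_i^2=\lambda_{i,1}/\lambda_{1,1}+O(e)$.
Since $v(\rho_i)\geq0$, we can write
\[
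\lambda_i=b_i^2\lambda_1+\tau_i\qquad\text{with}\quad v(\tau_i)\geq0,\quad\pi(\tau_i)=\rho_i.
\]
Substituting this in \eqref{eq:square} and taking square roots, we get $\theta_{ij}=b_ib_j\lambda_1+O(-e/2)$ for $i\neq j$.
The equation $d\theta_{ij}=\lambda_i\wedge\lambda_j$ now yields
\[
\lambda_1\wedge\big(d(b_ib_j)+b_i^2\tau_j+b_j^2\tau_i\big)=O(-e/2).
\]
By \eqref{eq:pi}, this means that
\begin{equation}\label{eq:b}
b_i\pi(db_j)+b_j\pi(db_i)+b_i^2\rho_j+b_j^2\rho_i=O(e/2).
\end{equation}
Put $u_j:=b_j+b_j^2$, so that $v(u_j)\geq0$ and $du_j=db_j$.
For $i=1$, equation \eqref{eq:b} says that $\rho_j=\pi(du_j)+O(e/2)$.
Substituting this back into \eqref{eq:b}, we obtain, for distinct $i,j\geq2$,
\begin{equation}\label{eq:u}
v(\rho_j)\geq\min\{v(u_j),e/2\},\qquad u_i\rho_j+u_j\rho_i=O(e/2).
\end{equation}

If $v(u_j)\geq e/4$ for all $j\geq2$, we take $\nu_j:=\rho_j$.
Then $v(\nu_j)\geq e/4$, and \eqref{eq:nu} holds because $m_0=6$.
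Otherwise, we may assume that $r:=v(u_2)=\min_{j\geq2}v(u_j)<e/4$.
We take $\nu_2:=\rho_2$ and $\nu_j:=\rho_j+(u_j/u_2)\rho_2$ for $j\geq3$.
By \eqref{eq:u}, we have $v(\nu_2)\geq r$ and $v(\nu_j)\geq e/2-r>0$ for $j\geq3$.
The sum in \eqref{eq:nu} is at least $2e-3r>5e/4$, as required.
\end{proof}

\subsection{Regular forms}
Let $X$ be a smooth variety with function field $K$, and consider an $(m,c)$-system on $K$.
For each prime divisor $D$ on $X$, we fix a $p$-basis as in Example~\ref{ex:val}\eqref{ex:val1} and set
\[
e_D:=\max\{0,\,-\min_iv_D(\lambda_i)\},\qquad E:=\sum_De_D\,D.
\]
The sum is finite by \eqref{eq:ord}.

\begin{thm}\label{thm:regular}
The forms $\lambda_i$ are regular outside the support of $E$.
If $m\geq m_0$, then $\eta$ is regular on $X$.
If $m>m_0$, then $\ord_D(\eta)\geq e_D/5$ for every $D$.
\end{thm}
\begin{proof}
Since $X$ is smooth, regularity can be checked at prime divisors.
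If $e_D=0$, then $\lambda_i\in d\O_D$ for all $i$ by Lemma~\ref{lem:est}\eqref{lem:est1}.
Hence the $\lambda_i$ and $\eta$ are regular at $D$.
If $e_D>0$ and $m\geq m_0$, then $v_D(\eta)$ is a positive integer by Proposition~\ref{prp:key}\eqref{prp:key1}, so $\ord_D(\eta)\geq0$ by \eqref{eq:ord}.
The last assertion follows in the same way from Proposition~\ref{prp:key}\eqref{prp:key2}.
\end{proof}

\begin{ex}\label{ex:rational}
Let $m\geq m_0$ and $n=\dim\g(m,l,c)$.
Since $\mathbb{P}^n$ has no non-zero regular $m$-form,
Proposition~\ref{prp:system} and Theorem~\ref{thm:regular} show that $G(m,l,c)$ has no faithful rational action on $\mathbb{P}^n$, for any $c$.
For obstructions of this kind, compare \cite{UDF26}.
\qedd
\end{ex}

\section{The Finiteness Theorem}\label{sec:Fin}
We now fix the variety and let $c$ vary.
In Sections~\ref{sec:generic} and \ref{sec:bounded}, $X$ is a smooth projective variety with function field $K$.

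\subsection{A transcendental parameter}\label{sec:generic}
\begin{prop}\label{prp:generic}
Let $c$ be transcendental over $k$, and let $k'$ be an algebraic closure of $k(c)$.
If $m\geq m_0$, then the function field $K'$ of $X_{k'}$ has no $(m,c)$-system.
\end{prop}
\begin{proof}
Suppose that it has one.
Theorem~\ref{thm:regular}, applied over $k'$, shows that $\eta$ lies in $H^0(X,\Omega^m_X)\otimes_kk'$.
Write $\eta=\sum_hb_h\omega_h$, where $b_h\in k'$ and the $\omega_h$ form a $k$-basis of $H^0(X,\Omega^m_X)$.

Let $w$ be a non-trivial real valuation on $k'$ which is trivial on $k$, and let $v$ be its Gauss extension.
Put $e:=-\min_iv(\lambda_i)$.
If $e\leq0$, then $v(\eta)\geq0$.
If $e>0$, then $v(\eta)>0$ by Proposition~\ref{prp:key}\eqref{prp:key1}.
By Example~\ref{ex:val}\eqref{ex:val2}, it follows that $w(b_h)\geq0$ for all $h$ and all $w$.
An element of $k'\setminus k$ is transcendental over $k$, and so it has negative value for some $w$.
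Hence every $b_h$ lies in $k$.
Since $\eta\neq0$, we conclude that
\begin{equation}\label{eq:constant}
v(\eta)=0\quad\text{for every }w.
\end{equation}
In particular, $e\leq0$ for every $w$.

Now choose $w$ with $w(c)<0$.
The form $\theta_*$ splits $(cf_1)\,df_2$, and $v(\lambda_i)\geq0$ for all $i$.
Lemma~\ref{lem:est}\eqref{lem:est2} gives $v(c\,\lambda_1\wedge\lambda_2)\geq w(c)/p$.
Therefore
\[
v(\eta)\geq v(\lambda_1\wedge\lambda_2)\geq-(1-1/p)\,w(c)>0,
\]
which contradicts \eqref{eq:constant}.
\end{proof}

\subsection{Boundedness}\label{sec:bounded}
To pass from a transcendental parameter to parameters in $k$, we bound the poles of a system by the zeros of $\eta$.

\begin{lemm}\label{lem:bounded}
Let $m>m_0$.
There are finite-dimensional $k$-subspaces $A\subset K$ and $B\subset\Omega^1_K$ with the following property.
If $c\in k$ and $K$ has an $(m,c)$-system, then it has one of the form
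\begin{equation}\label{eq:normal}
f_i=g_i/s^p,\qquad\theta_{ij}=\omega_{ij}/s^p,\qquad\theta_*=\omega_*/s^p
\end{equation}
with $s,g_i\in A$, $s\neq0$ and $\omega_{ij},\omega_*\in B$.
\end{lemm}
\begin{proof}
The group $\Pic(X)/p\Pic(X)$ is finite, because the N\'eron--Severi group is finitely generated and $\Pic^0(X)$ is divisible.
Fix a $K$-basis of $\Omega^m_K$.
We can choose an effective divisor $\Delta$ on $X$ such that
\begin{enumerate}
\item[(a)] the components of $\Delta$ generate $\Pic(X)/p\Pic(X)$;
\item[(b)] each coordinate function of the fixed basis maps $\Omega^m_X$ into $\O_X(\Delta)$.
\end{enumerate}
Consider any $(m,c)$-system, and let $s_0$ be a non-zero coordinate of $\eta$.
By Theorem~\ref{thm:regular} and (b),
\begin{equation}\label{eq:s0}
\divi(s_0)+\Delta\geq E/5\geq0.
\end{equation}

We claim that the system can be modified, without changing the $f_i$, so that the poles of all its $1$-forms are bounded by $2E+\Delta$.
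For the $\lambda_i$, this bound follows from Theorem~\ref{thm:regular} and \eqref{eq:ord}.
Let $\theta$ be $\theta_{ij}$ or $\theta_*$, and let $f\,dg$ be the form which it splits.
Lemma~\ref{lem:est}\eqref{lem:est2} gives $v_D(\theta)\geq-e_D$ for every $D$.

Suppose that $e_D=0$, and use the $p$-basis chosen at $D$.
Then $\theta(\xi_1)\in\O_D$; let $r_D\in k(D)$ be its residue.
The form $\theta$ is regular at $D$ if and only if $r_D=0$.
By Lemma~\ref{lem:est}\eqref{lem:est1} and Remark~\ref{rem:split}, we may compute with $f,g\in\O_D$.
Since $\xi_1(\O_D)\subset y_1\O_D$, formula \eqref{eq:cartier} for $\theta+f\,dg$ and $\xi_1$ reduces modulo $y_1$ to $r_D^p=r_D$.
Thus $r_D\in\F_p$, and only finitely many $r_D$ are non-zero.
By (a), there is $h\in K^\times$ such that $v_D(h)\equiv r_D\pmod p$ for every $D$ which is not a component of $E+\Delta$.

Replace $\theta$ by $\theta-\dlog h$, as allowed by Remark~\ref{rem:split}.
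For every $D$, we have $v_D(\dlog h)\geq0$, and $(\dlog h)(\xi_1)$ has residue $v_D(h)$ modulo $p$.
Hence the new $\theta$ is regular outside $E+\Delta$, and $\ord_D(\theta)\geq-e_D-1$ for every $D$ by \eqref{eq:ord}.
The claim follows.

Set $s:=s_0^5$ and $B:=H^0\big(X,\Omega^1_X((5p+1)\Delta)\big)$.
By \eqref{eq:s0}, we have $s\in H^0(X,\O_X(5\Delta))$ and
\[
\divi(s^p)+(5p+1)\Delta\geq pE+\Delta\geq2E+\Delta.
\]
Therefore $s^p\lambda_i$, $s^p\theta_{ij}$ and $s^p\theta_*$ lie in $B$.
Choose a finite-dimensional subspace $A\supset H^0(X,\O_X(5\Delta))$ of $K$ such that $dA$ contains $B\cap dK$.
The spaces $A$ and $B$ do not depend on $c$ or on the system.
Since $s^p\lambda_i$ is exact, it equals $dg_i$ for some $g_i\in A$.
Then $f_i-g_i/s^p$ is a $p$-th power, and we may replace $f_i$ by $g_i/s^p$ by Remark~\ref{rem:split}.
\end{proof}

\subsection{Rational actions and the inverse Galois problem}
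\begin{thm}\label{thm:finite}
Let $K$ be any function field over the algebraically closed field $k$, and let $m>m_0$.
Then $K$ has an $(m,c)$-system for only finitely many $c\in k$.
\end{thm}
\begin{proof}
A system on $K$ gives a system on every finite separable extension of $K$.
By de Jong's theorem \cite[Theorem~4.1]{dJ96}, some such extension is the function field of a smooth projective variety $X$.
Thus we may assume that $K=k(X)$.
Let $A$ and $B$ be as in Lemma~\ref{lem:bounded}, and fix a $p$-basis $y$ of $K$.

Let $\mathbb{V}$ be the affine space over $k$ of all tuples $(c,s,g_i,\omega_{ij},\omega_*)$,
where $c$ is a scalar, $s,g_i\in A$ and $\omega_{ij},\omega_*\in B$.
Let $k'/k$ be an algebraically closed extension.
A point of $\mathbb{V}(k')$ defines an $(m,c)$-system on the function field of $X_{k'}$ through \eqref{eq:normal} if and only if
$s\neq0$, $dg_1\wedge\dots\wedge dg_m\neq0$ and
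\[
d\sigma=0,\qquad\theta(\xi_q)^p=\sigma(\xi_q)-\xi_q^{p-1}\big(\sigma(\xi_q)\big)\quad(1\leq q\leq n),
\]
where $(\theta,\sigma)$ runs over the pairs $(\theta_{ij},\theta_{ij}+f_i\,df_j)$ and $(\theta_*,\theta_*+cf_1\,df_2)$.
Every derivation kills $s^p$.
After multiplication by a power of $s^p$, each coefficient of these equations therefore takes the form $\sum_hP_h\varphi_h=0$.
Here the $P_h$ are polynomial functions on $\mathbb{V}$ over $k$, and the $\varphi_h\in K$ are fixed and may be taken linearly independent over $k$.
Such an equation holds if and only if all the $P_h$ vanish.
In the same way, the two non-vanishing conditions are open.
Hence the systems of the form \eqref{eq:normal} are given by the $k'$-points of a locally closed subscheme $S\subset\mathbb{V}$ which does not depend on $k'$.

By Lemma~\ref{lem:bounded}, the set in the theorem is the image of $S(k)$ under the projection $c:S\to\mathbb{A}^1$.
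If this image is infinite, then the generic fibre of the projection is non-empty.
It then has a point over an algebraic closure of $k(c)$, which contradicts Proposition~\ref{prp:generic}.
\end{proof}

We return to an arbitrary perfect field $k$, and set
\[
m:=m_0+1,\qquad n_0:=\frac{m(m+1)}2+1.
\]
Thus $n_0$ is $11$ if $p\geq5$, $22$ if $p=3$, and $29$ if $p=2$.

\begin{thm}\label{thm:main}
Let $X$ be a variety of dimension $n\geq n_0$.
For all but finitely many $c\in k$, the group scheme $G(m,n-n_0+1,c)$, whose Lie algebra has dimension $n$, has no faithful rational action on $X$.
In particular, if $k$ is infinite, then \eqref{eq:bound} is not sufficient for the existence of a generically free rational action on $X$.
\end{thm}
\begin{proof}
A faithful action remains faithful after an extension of the base field, so we may assume that $k$ is algebraically closed.
By Proposition~\ref{prp:system}, such an action gives an $(m,c)$-system on $k(X)$.
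Now apply Theorem~\ref{thm:finite}.
\end{proof}

\begin{cor}\label{cor:main}
Let $L$ be any function field over $k$.
For all but finitely many $c\in k$, the group scheme $G(m,1,c)$, of order $p^{n_0}$, has no torsor over $L$ which is a field.
\end{cor}
\begin{proof}
Let $n$ be the transcendence degree of $L$.
If $L$ has a $G(m,1,c)$-extension, then $n\geq n_0$ by \eqref{eq:rank}.
By Lemma~\ref{lem:root}, the group scheme
\[
G(m,1,c)\times\mup^{n-n_0}=G(m,n-n_0+1,c)
\]
then acts faithfully on $\Spec L^{1/p}$.
The function field $L^{1/p}$ does not depend on $c$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
If $k$ is algebraically closed, then Proposition~\ref{prp:some} shows that the exceptional set in Theorem~\ref{thm:main} can contain any given finite subset of $k$.
We do not claim that $n_0$ is optimal.
Whether \eqref{eq:bound} is sufficient for all $G$ on a given variety of dimension $n$ is decided by Corollary~\ref{cor:curves} for $n=1$ and by Theorem~\ref{thm:main} for $n\geq n_0$.
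We do not decide it in general for $2\leq n<n_0$.
\qedd
\end{rem}

\end{document}
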